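\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Gr{\operatorname{Gr}}
\def\GL{\operatorname{GL}}
\def\red{\operatorname{red}}
\def\at{\operatorname{at}}
\def\tr{\operatorname{tr}}
\def\ch{\operatorname{ch}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\diag{\operatorname{diag}}
\def\CC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cHom{\mathcal{H}om}
\def\cEnd{\mathcal{E}nd\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\subsect}[1]{\medskip\noindent{\it #1}\par\smallskip}

\begin{document}

\begin{center}
{\Large\bf Locally free sheaves on complex super-Grassmannians}
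\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{1. Introduction}

A holomorphic vector bundle on $\mathbb{CP}^n$ that extends to all larger projective spaces is a direct sum of line bundles. This is the Barth -- Van de Ven -- Tyurin Theorem. Onishchik and Vishnyakova \cite[Theorem 5]{OV} proved it for chains of projective superspaces $\mathbb{CP}^{n|k_n}$. These are the simplest super-Grassmannians, and they are split. A general super-Grassmannian is not split, and its reduction is a product of two Grassmannians, on which the classical theorem often fails. In this paper we find all chains of standardly embedded super-Grassmannians for which the theorem holds.

We write $\Gr(a;b)$ for the super-Grassmannian of subspaces of dimension $a=a_0|a_1$ and codimension $b=b_0|b_1$. Along a chain each of these four numbers stabilizes or tends to infinity. Section 2 contains the definitions and some lifting and vanishing lemmas. In Section 3 we derive a relation satisfied by the Atiyah class of the reduction of any locally free sheaf on $\Gr(a;b)$.

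Section 4 contains the main result, Theorem \ref{main}. When all four limits are positive, it says that every locally free sheaf of finite rank on the chain is a direct sum of line bundles if and only if
$$
a_0+a_1=b_0+b_1=\infty\quad\text{and}\quad a_0,a_1,b_0,b_1\ge 2.
$$
The chains with a zero limit are classified as well, and the theorem of Onishchik and Vishnyakova is one of these cases. In particular, the theorem holds on $\Gr(\infty|2;\infty|2)$ and on $\Gr(\infty|2;2|\infty)$, although it is false on their reductions.

Section 5 deals with chains on which the tautological sheaf has finite rank. We prove an analogue of the Sato Theorem, Theorem \ref{supersato}: under a condition on $b$, every locally free sheaf has a canonical filtration whose quotients come from representations of $\GL(a_0|a_1)$. All locally free sheaves themselves come from representations exactly when $a_0a_1\le1$.

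In Section 6 we work on a single super-Grassmannian and assume no extendability. Let $N$ be the least of the four numbers. Theorem \ref{small} states that a locally free sheaf of rank $p|q$ with $2pq<\lfloor N/2\rfloor^2$ is a direct sum of line bundles if and only if the even and odd parts of its reduction are semistable. The bound on $pq$ is optimal up to a constant factor. We do not know whether semistability is automatic for small $p+q$; this is an analogue of Hartshorne's problem on bundles of small rank.

The classical results that we use are due to Barth and Van de Ven \cite{BV}, Tyurin \cite{T}, Sato \cite{S1,S2}, and Donin and Penkov \cite{DP}. Penkov and Tikhomirov \cite{PT} extended them to many other ind-varieties, including certain products. In the super case, Almeida and Bruzzo \cite{AB} proved the Horrocks criterion on $\mathbb{CP}^{n|m}$, $n\ge2$. They point out that their method needs a split supermanifold and does not extend directly to super-Grassmannians. Line bundles on super-Grassmannians were classified by Penkov and Skornyakov \cite{PS}. Invertible and $\Pi$-invertible sheaves on $\Pi$-symmetric super-Grassmannians are treated by Jankowski \cite{J}. We know of no earlier splitting theorem for sheaves of arbitrary rank on non-split super-Grassmannians.

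The relation of Section 3 is a super version of the familiar formula that writes an obstruction as the product of an Atiyah class and a Kodaira -- Spencer class, see \cite{HT}. Its quadratic term has a prototype in rank $1|1$, in the description of $\Pi$-invertible sheaves by Manin and Skornyakov, see \cite{J}. The plan of Section 6, first to restrict the Chern classes and then to deduce flatness from semistability, resembles Voisin's argument for complex tori \cite{V}.

\medskip
\noindent{\bf Notations.}
\medskip

\begin{tabular}{cl}
$(M,\cO)$, $(M,\cF)$ & a complex supermanifold and its reduction\\
$\cJ$, $\cG$ & the ideal generated by $\cO_{\bar1}$, and $\cJ/\cJ^2$\\
$\cE_{\red}=E^+\oplus E^-$ & the sheaf $\cE/\cJ\cE$ with its even and odd parts\\
$\Pi$ & the change of parity\\
$\Sigma^\lambda$, $\lambda'$ & a Schur functor, the transpose of a partition\\
$\boxtimes$ & the external tensor product\\
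$\at(F)$ & the Atiyah class of a vector bundle $F$
\end{tabular}

\sect{2. Main definitions and auxiliary results}

\subsect{2.1 Chains of super-Grassmannians}

Let $V=V_0\oplus V_1$ be a vector superspace of dimension $a+b$, and let $X=\Gr(a;b)=(M,\cO)$ be the super-Grassmannian of its subspaces of dimension $a$, see \cite[Chapter 4]{M}. We put $|a|=a_0+a_1$. Denote by $\cS\subset\cO\otimes V$ the tautological sheaf and by $\mathcal Q$ the quotient. We have $M=M_0\times M_1$, where $M_i$ is the Grassmannian of $a_i$-planes in $V_i$. Its tautological bundles are denoted by $S_i$ and $Q_i$, and its cotangent bundle is $\Omega_i=S_i\otimes Q_i^*$. The cotangent sheaf of $X$ is $\cS\otimes\mathcal Q^*$. Hence
$$
\cG=A\oplus B,\quad A=S_0\otimes Q_1^*,\quad B=S_1\otimes Q_0^*,\quad A\otimes B=\Omega_0\otimes\Omega_1 .
$$
By the Cauchy formula,
\begin{equation}\label{cauchy}
\cJ^k/\cJ^{k+1}={\textstyle\bigwedge^k}\cG=\bigoplus_{|\lambda|+|\mu|=k}
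(\Sigma^\lambda S_0\otimes\Sigma^\mu Q_0^*)\boxtimes(\Sigma^{\mu'}S_1\otimes\Sigma^{\lambda'}Q_1^*).
\end{equation}
Put $\cF(i,j)=(\det S_0^*)^i\otimes(\det S_1^*)^j$. Let $\cL$ be the Berezinian of $\cS^*$, regarded as a sheaf of rank $1|0$. Then $\cL_{\red}=\cF(1,-1)$.

A {\it standard embedding} is induced by an inclusion $V\subset V\oplus U\oplus U'$ of superspaces and sends a subspace $S$ to $S\oplus U$. It pulls $\cL$ back to $\cL$. A {\it chain} is a sequence $X_1\subset X_2\subset\ldots$ of standard embeddings along which the total dimension of $V$ tends to infinity. Its {\it type} $(a;b)$ consists of the limits of the four numbers. We drop finitely many terms, so that the numbers with a finite limit are constant and the others are at least $2$. The reduction of $X_n$ is written as $M_0^n\times M_1^n$.

There are two {\it symmetries}, both compatible with standard embeddings. Passing to $V^*$ exchanges $a$ and $b$. Passing to $\Pi V$ exchanges the indices $0$ and $1$.

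As in \cite{OV}, a {\it collection} on a chain is a sequence of locally free sheaves $\cE_n$ of finite rank on $X_n$ with isomorphisms $\cE_{n+1}|_{X_n}\simeq\cE_n$. Morphisms are even and commute with these isomorphisms. A sheaf or a collection is {\it completely decomposable} if it is a direct sum of sheaves, respectively collections, of rank $1|0$ or $0|1$.

\subsect{2.2 Lifting and vanishing lemmas}

The first lemma is standard obstruction theory; compare \cite{OV,AB}.

\begin{lemma}\label{lift}
Let $\cE$, $\cE'$ be locally free sheaves on a supermanifold $(M,\cO)$.

1) If $H^1(M,\bigwedge^k\cG\otimes\cHom(\cE'_{\red},\cE_{\red}))=0$ for all $k\ge1$, then every isomorphism $\cE'_{\red}\to\cE_{\red}$ lifts to an isomorphism $\cE'\to\cE$.

2) Let $K\subset\cE_{\red}$ be a $\mathbb Z_2$-graded subbundle. If $H^1(M,\bigwedge^k\cG\otimes\cHom(K,\cE_{\red}/K))=0$ for all $k\ge1$, then $K$ is the reduction of a subsheaf $\mathcal K\subset\cE$ which is locally a direct summand.
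\end{lemma}

\begin{proof}
In both cases a lift modulo $\cJ^k$ extends locally to a lift modulo $\cJ^{k+1}$. The local extensions form a torsor under the even part of the sheaf in the hypothesis, so a global extension exists. The ideal $\cJ$ is nilpotent. Hence the process ends, and any lift of an isomorphism is an isomorphism.
\end{proof}

\begin{lemma}\label{ML}
If $\cE_n\simeq\cE'_n$ for each $n$, then the collections $\{\cE_n\}$ and $\{\cE'_n\}$ are isomorphic.
\end{lemma}

\begin{proof}
The spaces $H_n=\Hom(\cE_n,\cE'_n)$ are finite-dimensional. Therefore the images of $H_k\to H_n$ stabilize, as $k\to\infty$, to a subspace $H'_n$. The maps $H'_{n+1}\to H'_n$ are surjective, and $H'_1$ contains an isomorphism $f_1$. Lift it successively to $f_n\in H'_n$. The determinants of the maps $E_n^\pm\to E_n'^{\,\pm}$ induced by $f_n$ are sections of trivial line bundles, so they are constant. They do not vanish on $X_1$. Thus every $f_n$ is an isomorphism.
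\end{proof}

\begin{lemma}\label{bott}
Let $Y$ be a Grassmannian whose tautological bundles $S$ and $Q$ have ranks $k\ge1$ and $m\ge2$. Put $W=\Sigma^\lambda S\otimes\Sigma^\mu Q^*\otimes(\det S^*)^j$, where $\lambda$ and $\mu$ are partitions.

1) If $\mu=0$, then $H^1(Y,W)=0$.

2) If $k\ge2$ and $j<0$, then $H^0(Y,W)=H^1(Y,W)=0$.

3) If $k\ge2$ and $j=0$, then $H^0(Y,W)\ne0$ only for $\lambda=\mu=0$, and $H^1(Y,W)\neq0$ only for $\lambda=\mu=(1)$.
\end{lemma}

\begin{proof}
Apply Bott's theorem \cite{B} to the sequence
$$
(j-\lambda_k,\ldots,j-\lambda_1,\mu_1,\ldots,\mu_m).
$$
We have $H^0\ne0$ exactly when it is non-increasing, that is, when $j\ge\lambda_1+\mu_1$. We have $H^1\ne0$ exactly when it becomes non-increasing after the pair $(j-\lambda_1,\mu_1)$ is replaced by $(\mu_1-1,j-\lambda_1+1)$. This means that
$$
j-\lambda_2\ \ge\ \mu_1-1\ \ge\ j-\lambda_1+1\ \ge\ \mu_2,
$$
where the first inequality is absent if $k=1$. All three assertions follow.
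\end{proof}

\begin{lemma}\label{rigid}
Suppose that $a_0,a_1,b_0,b_1\ge2$, or that $a_0\ge1$, $a_1=0$, $b_0\ge2$. Let $\cE$ be a locally free sheaf on $\Gr(a;b)$ such that $E^+$ and $E^-$ have filtrations with quotients of the form $\cF(j,-j)$. Then $\cE$ is a direct sum of sheaves $\cL^j$ and $\Pi\cL^j$. The same holds for a collection all of whose terms satisfy these assumptions.
\end{lemma}

\begin{proof}
We claim that $H^1(M,\bigwedge^k\cG\otimes\cF(j,-j))=0$ for all $k\ge0$ and all $j$. Use (\ref{cauchy}), the K\"unneth formula and Lemma \ref{bott}. For $a_1=0$ the claim follows from part 1. Let all four numbers be at least $2$. If $j\ne0$, part 2 applies to one of the two factors. If $j=0$, part 3 shows that $H^0$ of one factor and $H^1$ of the other cannot both be non-zero.

The case $k=0$ shows that the filtrations split. Now Lemma \ref{lift} gives the assertion for $\cE$. In a collection the multiplicities of the summands do not depend on $n$, and we apply Lemma \ref{ML}.
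\end{proof}

\subsect{2.3 Collections on the reduction}

Consider a chain of ordinary Grassmannians of unbounded dimension. We call the following collections, and their terms, {\it basic}. If the rank of $S$ is bounded, they are the $\Sigma^\lambda S\otimes(\det S^*)^j$. If the rank of $Q$ is bounded, they are the $\Sigma^\lambda Q^*\otimes(\det S^*)^j$. If both ranks are unbounded, they are the line bundles $(\det S^*)^j$.

\begin{theorem}[\cite{BV,T,S1,S2,DP}]\label{classical}
Every collection of vector bundles of finite rank on such a chain is a direct sum of basic collections.
\end{theorem}

Basic bundles are irreducible homogeneous bundles, so they are stable \cite{U}. Distinct basic collections have non-isomorphic terms. Duals and tensor products of basic bundles are direct sums of basic bundles. By Lemma \ref{bott} and its dual form, a basic bundle has zero $H^1$. We need the following relative version of Theorem \ref{classical}; for related statements see \cite{DP,PT}.

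\begin{lemma}\label{product}
Let $\{E_n\}$ be a collection of vector bundles on the products $M_0^n\times M_1^n$, and let $\dim M_0^n\to\infty$. Then it has an increasing filtration with successive quotients $W_1\boxtimes F_1,\ldots,W_s\boxtimes F_s$, where the $W_i$ are distinct basic collections with non-increasing slopes and the $F_i$ are collections on $\{M_1^n\}$. If also $\dim M_1^n\to\infty$, then each $E_n$ is a direct sum of external products of basic bundles.
\end{lemma}

\begin{proof}
For $y\in M_1^n$, the restriction of $E_n$ to $M_0^n\times\{y\}$ is a direct sum of basic bundles by Theorem \ref{classical}. Its endomorphism bundle has zero $H^1$. Hence its isomorphism class is locally constant in $y$, and the multiplicities of the summands depend neither on $y$ nor on $n$.

Let $W_1$ be a summand of maximal slope. By stability, $W_1$ has only scalar endomorphisms and no non-zero maps to the other basic bundles that occur. By Grauert's theorem, the direct image $F_1$ of $W_1^*\otimes E_n$ on $M_1^n$ is locally free and commutes with base change. The evaluation map $W_1\boxtimes F_1\to E_n$ identifies its source, on each $M_0^n\times\{y\}$, with the sum of all copies of $W_1$. This construction is compatible with restriction along the chain. We pass to the quotient and use induction on the rank.

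In the last case Theorem \ref{classical} applies to each $F_i$. The filtration then splits, since an external product of basic bundles has zero $H^1$.
\end{proof}

\sect{3. A relation for the Atiyah class}

In this section $a_0,a_1,b_0,b_1\ge1$. For a vector bundle $F$ on $M$, write $\at(F)=\at_0(F)+\at_1(F)$ with $\at_i(F)\in H^1(M,\Omega_i\otimes\cEnd F)$. Put $h_0=\at(\cF(1,0))$ and $h_1=\at(\cF(0,1))$. Define
$$
o(F)=\at_0(F)\cup h_1+h_0\cup\at_1(F)\in H^2(M,\Omega_0\otimes\Omega_1\otimes\cEnd F).
$$
This class is compatible with direct sums, and $o(\cF(i,j))=(i+j)\,h_0\cup h_1$, where $h_0\cup h_1\ne0$.

\begin{proposition}\label{relation}
For every locally free sheaf $\cE$ on $X$ there are classes
$$
\phi\in H^1(M,\cG\otimes\cHom(E^-,E^+)),\quad \psi\in H^1(M,\cG\otimes\cHom(E^+,E^-))
$$
whose components with respect to $\cG=A\oplus B$ satisfy
\begin{equation}\label{rel}
o(E^+)=\phi_A\cup\psi_B+\phi_B\cup\psi_A .
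\end{equation}
Here homomorphisms are composed, and the other coefficients are multiplied in $\bigwedge^2\cG\supset A\otimes B$. The same holds with $E^+$ and $E^-$ exchanged.
\end{proposition}

\begin{proof}
Let $\cO'$ be the quotient of $\cO/\cJ^3$ by $\bigwedge^2A\oplus\bigwedge^2B$. Then $\cO'_{\bar1}=\cG$, and $\cO'_{\bar0}$ is an extension of $\cF$ by the square-zero ideal $I=A\otimes B$. Choose a fine Stein cover $\{U_i\}$ with local splittings $\sigma_i:\cF\to\cO'_{\bar0}$. The derivations $\omega_{ij}=\sigma_j-\sigma_i$ define a class $\omega\in H^1(M,\Theta\otimes I)$, where $\Theta$ is the tangent sheaf of $M$.

Consider any locally free $\cO'$-module with reduction $E^+\oplus E^-$, for instance $\cE\otimes\cO'$. Write its transition matrices as
$$
\begin{pmatrix}\sigma_i(g_{ij})+r_{ij}&\phi_{ij}\\ \psi_{ij}&*\end{pmatrix},
$$
where the $g_{ij}$ are transition matrices of $E^+$ and $r_{ij}$ has entries in $I$. The off-diagonal blocks of the cocycle condition say that $(\phi_{ij})$ and $(\psi_{ij})$ are cocycles with values in the sheaves of the statement. The upper left block gives
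$$
g_{ij}\,\omega_{ij}(g_{jk})+\phi_{ij}\psi_{jk}=r_{ik}-r_{ij}g_{jk}-g_{ij}r_{jk}.
$$
The right side is a coboundary. The first term is the contraction of $\omega$ with the cocycle $(dg_{jk})$, which represents the Atiyah class. Thus
\begin{equation}\label{rel0}
\omega\cdot\at(E^+)+\phi_A\cup\psi_B+\phi_B\cup\psi_A=0.
\end{equation}

It remains to find $\omega$. The bundle $\Omega_i$ is simple, $H^0(M_i,\Omega_i)=0$, and $H^1(M_i,\Omega_i)=\CC h_i$. By the K\"unneth formula, $H^1(M,\Theta\otimes I)$ has the basis $\mathrm{id}_{\Omega_0}\otimes h_1$, $h_0\otimes\mathrm{id}_{\Omega_1}$. Hence for every $F$
$$
\omega\cdot\at(F)=u\,\at_0(F)\cup h_1+v\,h_0\cup\at_1(F),
$$
where $u,v$ are, up to sign, the coordinates of $\omega$. Applying (\ref{rel0}) to $\cL$, we get $u=v$.

Suppose that $u=0$. Then $\omega=0$, the splittings $\sigma_i$ can be chosen to agree, and $\cF(1,0)$ extends to an $\cO'$-module of rank $1|0$. Restrict it to a standardly embedded $Y=\Gr(1|1;1|1)$, on which $\cO'=\cO$. Formula (\ref{rel0}) on $Y$ then shows that the class $\omega_Y$ of $Y$ is zero. On the other hand, the part of $Y$ over $\mathbb{CP}^1\times\CC$ is covered by two standard charts, related by
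$$
x'=x^{-1},\quad y'=y-x^{-1}\eta\xi,\quad \xi'=x^{-1}\xi,\quad\eta'=-x^{-1}\eta .
$$
There $\omega_Y$ is represented by $\pm x^{-1}\eta\xi\,\partial_y$. Since $\eta'\xi'=-x^{-2}\eta\xi$, this is not a coboundary. Therefore $u\ne0$, and we get (\ref{rel}) after rescaling $\phi$. For $E^-$ we use $\Pi\cE$.
\end{proof}

\begin{lemma}\label{ozero}
If $F=F_0\boxtimes F_1\neq0$ and $o(F)=0$, then $F$ is a direct sum of copies of $\cF(j,-j)$ for some $j$.
\end{lemma}

\begin{proof}
Take lines $\ell_i\subset M_i$, and let $(x_r)$ and $(y_s)$ be the splitting types of $F_0|_{\ell_0}$ and $F_1|_{\ell_1}$. The Atiyah class is functorial, so $o$ vanishes for each summand $\cF(x_r,y_s)$ of $F|_{\ell_0\times\ell_1}$. Thus $x_r+y_s=0$ for all $r,s$ and all lines. It follows that there is a $j$ such that $F_0$ has type $(j,\ldots,j)$ and $F_1$ has type $(-j,\ldots,-j)$ on every line. Finally, a bundle on a Grassmannian which is trivial on every line is trivial \cite[Proposition 1.2]{AW}.
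\end{proof}

\sect{4. The Barth -- Van de Ven -- Tyurin Theorem\\ for super-Grassmannians}

\subsect{4.1 Indecomposable collections of rank $1|1$}

An indecomposable sheaf of rank $1|1$ on $\mathbb{CP}^{1|1}$ was constructed in \cite[Section 3.3]{OV}. We show that such a sheaf extends along certain chains.

\begin{proposition}\label{example}
A chain with $a_0=1$, $a_1\ge1$ and $b_0\ge1$ carries an indecomposable collection of rank $1|1$.
\end{proposition}

\begin{proof}
First fix one super-Grassmannian with $a=1|l$, $l\ge1$. Let $t,\tau_1,\ldots,\tau_l$ be a homogeneous local basis of $\cS^*$ with $t$ even. Another choice of $t$ differs from it by an invertible factor and a nilpotent summand. Hence the graded algebra $\mathcal R=(\Sym\cS^*)[t^{-1}]$ is globally defined. The sheaf
$$
\cN=\mathcal R_{l-1}/\Sym^{l-1}\cS^*
$$
is locally free on the single generator $t^{-1}\tau_1\cdots\tau_l$. We shift its parity, if necessary, so that it has rank $0|1$.

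For $x\in V_0^*$, let $U_x\subset M$ be the open set where $x|_{S_0}\ne0$. These sets cover $M$, and $x$ is invertible in $\mathcal R$ over $U_x$. Over $U_x\cap U_{x'}$ the section $\log(x'/x)$ of $\mathcal R_0$ is locally defined up to a constant. Thus, if $\eta$ is a product of $l-1$ elements of $V_1^*$, then
$$
c_{xx'}=\eta\log(x'/x)\ \bmod\ \Sym^{l-1}\cS^*
$$
is a well-defined even cocycle with values in $\cN$.

Now put $X_0=\Gr(1|1;1|0)\subset X_1$ at the beginning of the chain, and take $\eta_0=1$. At each step $\cS_{n+1}|_{X_n}=\cS_n\oplus(\cO\otimes U)$ with $U$ purely odd. Let $\epsilon$ be the product of a basis of $U^*$. Put $\eta_{n+1}=\eta_n\epsilon$, extending linear forms by zero to the other summands of $V\oplus U\oplus U'$. Multiplication by $\epsilon$ is an isomorphism $\cN_n\to\cN_{n+1}|_{X_n}$. It takes the class of $c_n$ to the restriction of the class of $c_{n+1}$. Hence the corresponding extensions
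$$
0\to\cN_n\to\cE_n\to\cO\to0
$$
form a collection.

If $\cE_0$ were decomposable, its summand of rank $1|0$ would map isomorphically onto $\cO$, and the class of $c_0$ would vanish. Let $x_0,x_1,y$ be coordinates on $\CC^{2|1}$. Over $U_{x_0}$ the subspace $\cS$ is given by $x_1=zx_0+\xi y$, where $z,\xi$ are coordinates on $X_0$. Therefore $c_{x_0x_1}=z^{-1}\xi y/x_0$. The even sections of $\cN_0$ over $U_{x_0}$ and $U_{x_1}$ are, respectively, $f(z)\,\xi y/x_0$ and $g(z^{-1})z^{-2}\xi y/x_0$ with $f,g$ entire. So $c_0$ is not a coboundary.
\end{proof}

\subsect{4.2 The main theorem}

\begin{theorem}\label{main}
All collections on a chain of super-Grassmannians of type $(a;b)$ are completely decomposable if and only if, up to the two symmetries, one of the following conditions holds:
\begin{enumerate}
\item the reduction of every $X_n$ is a point;
\item $a=1|0$ and $b_0=\infty$;
\item $a=\infty|0$ and $b_0=\infty$;
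\item $|a|=|b|=\infty$ and $a_0,a_1,b_0,b_1\ge2$.
\end{enumerate}
In these cases every collection is a direct sum of collections $\cL^j$ and $\Pi\cL^j$, $j\in\mathbb Z$.
\end{theorem}

Sufficiency of the second condition is \cite[Theorem 5]{OV}.

\begin{proof}
We first prove sufficiency. In case 1 the structure sheaves are local superalgebras, and any basis of $\cE_n$ lifts to a basis of $\cE_{n+1}$. In cases 2 and 3 the bundles $E_n^\pm$ are sums of line bundles by Theorem \ref{classical}, and Lemma \ref{rigid} applies.

In case 4 we fix $n$, write $\cE=\cE_n$, and verify the assumption of Lemma \ref{rigid}. Up to the symmetries there are two possibilities.

a) Let $a_0=b_0=\infty$. By Lemma \ref{product}, $\cE_{\red}$ has an increasing $\mathbb Z_2$-graded filtration with quotients
$$
(\det S_0^*)^{j_i}\boxtimes F_i,\qquad j_1>\ldots>j_s.
$$
We show by induction on $s$ that for any locally free sheaf on $X_n$ with such a filtration, the $i$-th quotient is a sum of copies of $\cF(j_i,-j_i)$.

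Let $K$ be the first term. The bundle $\cHom(K,\cE_{\red}/K)$ is filtered by bundles $(\det S_0^*)^j\boxtimes F$ with $j<0$. By (\ref{cauchy}), the K\"unneth formula and part 2 of Lemma \ref{bott}, its tensor product with $\bigwedge^k\cG$ has zero $H^1$. By Lemma \ref{lift}, $K$ is the reduction of a locally free subsheaf $\mathcal K\subset\cE$ with locally free quotient.

The bundle $\cEnd K$ comes from $M_1$. By part 3 of Lemma \ref{bott}, the bundles $S_0$ and $Q_0^*$ on $M_0$ have zero $H^0$ and $H^1$. Hence $H^1(M,\cG\otimes\cEnd K)=0$. Proposition \ref{relation}, applied to $\mathcal K$, gives $o(K^\pm)=0$. By Lemma \ref{ozero}, $K^\pm$ are sums of copies of $\cF(j_1,-j_1)$. The induction hypothesis applies to $\cE/\mathcal K$.

b) Let $a_0=b_1=\infty$, and let $a_1$ and $b_0$ be finite. By Lemma \ref{product}, $E^\pm$ are direct sums of external products of basic bundles. In this case $B=Q_0^*\boxtimes S_1$ is also such a product. Hence $H^1(M,B\otimes\cEnd\cE_{\red})=0$, and $\phi_B=\psi_B=0$. Proposition \ref{relation} gives $o(E^\pm)=0$, and we apply Lemma \ref{ozero} to each summand.

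Now we prove necessity. Suppose that none of the four conditions holds, even after applying the symmetries.

Assume first that all four limits are positive. If one of them equals $1$, we may assume that it is $a_0$ and use Proposition \ref{example}. Otherwise we may assume that $|a|<\infty$. Then the sheaves $\cS$ form a collection. It is not completely decomposable, since $S_0$ is stable of rank at least $2$.

If some limit is zero, we may assume that $a_1=0$. Then $a_0,b_0\ge1$, since condition 1 fails. If $2\le a_0<\infty$, we take $\cS$ again. If $2\le b_0<\infty$, we take the cokernel of $\cS\to\cO\otimes V_0$, which is a collection with reduction $Q_0$. There remain the cases $a_0,b_0\in\{1,\infty\}$. Since conditions 2 and 3 fail, $b_0=1$. If $b_1=0$, then $a_0=\infty$, and the dual chain satisfies condition 2. So $b_1\ge1$, and Proposition \ref{example} applies to the dual chain.
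\end{proof}

\sect{5. The Sato Theorem for super-Grassmannians}

On a chain of ordinary Grassmannians of $k$-planes, Theorem \ref{classical} says that every collection comes from a representation of $\GL(k)$. We now consider the corresponding question in the super case.

Let $0<|a|<\infty$ and $G=\GL(a_0|a_1)$. All $G$-modules $W$ below are holomorphic and finite-dimensional. Denote by $W(\cS)$ the collection associated with $W$ and the frame bundle of $\cS$; thus $\CC^a(\cS)=\cS$. A vector has {\it degree} $d$ if each scalar matrix $t\in\CC^*$ multiplies it by $t^d$.

\begin{theorem}\label{supersato}
Consider a chain with $0<|a|<\infty$ such that $b_i=\infty$ whenever $a_i>0$.

1) Every collection has a canonical finite increasing filtration whose $d$-th quotient is $W_d(\cS)$ for a $G$-module $W_d$ of degree $d$.

2) Every collection is isomorphic to some $W(\cS)$ if and only if $a_0a_1\le1$.
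\end{theorem}

\begin{proof}
1) We may assume that $a_0>0$. Fix $n$ and write $\cE=\cE_n$. Let $H$ be the linear supermanifold of maps $\CC^a\to V$. The frame bundle $\pi:P\to X_n$ of $\cS$ is the open subsupermanifold of $H$ formed by the injective maps. The complement of $P_{\red}$ in the vector space $H_{\red}$ has codimension $\min\{b_i+1\mid a_i>0\}\ge3$. Removing an analytic subset of codimension at least $3$ from a manifold does not change $H^0$ and $H^1$ of the structure sheaf \cite{Sch}. Hence $H^1(P_{\red},\cF)=0$.

By Lemma \ref{product}, or by Theorem \ref{classical} if $a_1=0$, the bundles $E^\pm$ become trivial on $P_{\red}$. The bundle $\cJ/\cJ^2$ of $P$ is trivial too. By Lemma \ref{lift}, $\pi^*\cE$ is free. Extend it to a free sheaf $\widetilde\cE$ on $H$. The action of $G$ is given by a matrix of functions on $P\times G$. By Hartogs' theorem it extends uniquely to $H\times G$, and so defines an action on $\widetilde\cE$. Morphisms extend in the same way. Thus $\widetilde\cE$ is the unique equivariant locally free extension of $\pi^*\cE$, and it is compatible with restriction along the chain. In particular, its fibre $W=\bigoplus W_d$ at $0\in H$ is a $G$-module independent of $n$.

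Let $\Gamma_d$ be the space of global sections of $\widetilde\cE$ of degree $d$. Choose a basis of $W$ consisting of even or odd vectors of degrees $d_i$. Averaging over the unit circle, we lift it to sections $s_i\in\Gamma_{d_i}$. The set where the $s_i$ fail to be a basis is closed, is $\CC^*$-invariant and does not contain $0$. So it is empty. The functions of degree $k$ on $H$ form the $G$-module $R^k=\Sym^k(\CC^a\otimes V^*)$, which is zero for $k<0$. Therefore
$$
\Gamma_d=\bigoplus_{d_i\le d}R^{d-d_i}s_i .
$$
Let $\widetilde\cE_{\le d}$ be the subsheaf generated by all $\Gamma_e$ with $e\le d$. It is $G$-invariant, because $\CC^*$ is central, and it is free on the $s_i$ with $d_i\le d$. The sections of degree $d$ of $\widetilde\cE_{\le d}/\widetilde\cE_{\le d-1}$ map isomorphically onto $W_d$. So this quotient is canonically $\cO_H\otimes W_d$. All this is compatible with the chain, and descent to $X_n$ gives the filtration.

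2) The extension of $W(\cS)$ to $H$ is $\cO_H\otimes W$. Hence $\cE$ comes from a $G$-module if and only if all the surjections of $G$-modules $\Gamma_d\to W_d$ split. The kernel of $\Gamma_d\to W_d$ is filtered by the modules $R^k\otimes W_{d-k}$ with $k\ge1$.

If $a_0a_1=0$, then $G$ is a reductive group and the surjections split. Let $a=1|1$. On a module of degree $k\ne0$ the two odd matrix units satisfy $e^2=f^2=0$ and $ef+fe=k$. The module is then $\Ker e\oplus f\Ker e$, and a weight basis of $\Ker e$ decomposes it into simple modules of dimension $1|1$. Hence
$$
\Ext^1_G(W_d,R^k\otimes W_{d-k})=\Ext^1_G(W_d\otimes W_{d-k}^*,R^k)=0,\quad k\ge1,
$$
and the surjections split again. In both cases Lemma \ref{ML} shows that the collection is isomorphic to $W(\cS)$.

Let $a_0a_1\ge2$, and let $\mathfrak g$ be the Lie superalgebra of $G$. The module $\CC^a$ embeds into the coinduced module $C=\Hom_{U(\mathfrak g_{\bar0})}(U(\mathfrak g),\CC^a)$, which has degree $1$. Let $e$ be an odd matrix unit. By the Poincar\'e -- Birkhoff -- Witt theorem, $C$ is free over $\CC[e]/(e^2)$. The submodule $\CC^a$ is not free, since $e$ has rank $1$ on it and $|a|\ge3$. Hence the sequence $0\to\CC^a\to C\to C'\to0$ does not split.

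Choose compatible non-zero even linear forms $\ell$ on the spaces $V$. Push out the sequence $0\to\cS\to C(\cS)\to C'(\cS)\to0$ along $\ell:\cS\to\cO$. We get a collection
$$
0\to\cO\to\cE\to C'(\cS)\to0,
$$
and the same push-out on $H$ gives $\widetilde\cE$. Here $W_1=C'$. The extension $0\to R^1\to\Gamma_1\to W_1\to0$ is the push-out of $C$ along the split injection $\CC^a\to\CC^a\otimes V^*$, $v\mapsto v\otimes\ell$. So it does not split, and $\cE$ does not come from a $G$-module.
\end{proof}

\sect{6. Locally free sheaves of small rank}

In this section $X=\Gr(a;b)$ is one finite-dimensional super-Grassmannian. We put $N=\min(a_0,a_1,b_0,b_1)$ and $m=\lfloor N/2\rfloor$, and assume that $N\ge2$.

\subsect{6.1 Chern classes}

The right side of (\ref{rel}) is nilpotent, in a suitable sense, of an order bounded in terms of the rank. This restricts the Chern classes.

\begin{proposition}\label{chern}
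Let $\cE$ be a locally free sheaf of rank $p|q$ on $X$ with $2pq<m^2$. Then $c_1(E^\pm)\in\CC\,(h_0-h_1)$ and $\ch_2(E^\pm)\in\CC\,(h_0-h_1)^2$.
\end{proposition}

\begin{proof}
It is enough to treat $F=E^+$; we write $\at_i=\at_i(F)$. Restriction to a standardly embedded $\Gr(2m|2m;2m|2m)$ is injective on $H^2(M,\CC)$ and $H^4(M,\CC)$. So we may assume that all four numbers equal $2m$. Put $j=m^2$ and
$$
\kappa=\tr(\at_0\cup\, o(F))\in H^3(M,\Omega_0\otimes A\otimes B).
$$

The bundle $W=\cHom(E^-,E^+)\oplus\cHom(E^+,E^-)$ has rank $2pq<j$. By (\ref{rel}), $\kappa$ is the contraction of $\alpha\cup\beta$, where $\alpha=(\phi_A,\psi_A)\in H^1(M,A\otimes W)$ and $\beta\in H^2(M,\Omega_0\otimes B\otimes W^*)$. Since $\alpha$ has odd degree, its $j$-th cup power is skew-symmetric in the $j$ factors $A\otimes W$. After symmetrization in the factors $A$, it takes values in $\Sym^jA\otimes\bigwedge^jW=0$. Therefore
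\begin{equation}\label{nilp}
\kappa^j=0\quad\text{in}\quad H^{3j}(M,{\textstyle\bigwedge^j}\Omega_0\otimes\Sym^jA\otimes\Sym^jB).
\end{equation}

By the K\"unneth formula, $\tr(\at_0\cup\at_1)=e\,h_0\cup h_1$ for some $e\in\CC$, and $\tr(\at_0\cup\at_0)$ comes from $M_0$. Thus
$$
\kappa=\gamma\cup h_1,\qquad\gamma=\tr(\at_0\cup\at_0)+e\,h_0\cup h_0\in H^2(M_0,\Omega_0\otimes\Omega_0).
$$
By graded commutativity $\gamma$ is skew-symmetric, so it lies in $H^{2,2}(M_0)$. We are going to show that $\gamma=0$.

Fix Hermitian metrics on $V_0,V_1$ and unitary bases in the fibres of $S_0,Q_0,S_1,Q_1$ at a point of $M$. They give bases $\zeta=(\zeta_{rs})$ and $\zeta'=(\zeta'_{rs})$ of the fibres of $\Omega_0$ and $\Omega_1$. Let $\theta$ and $\eta$ be the conjugate transposes of $\zeta$ and $\zeta'$. The entries of the $2m\times2m$ matrices $\zeta,\theta,\eta$ are independent anticommuting variables. Up to non-zero constants, $\tr(\theta\zeta)$ and $\tr(\theta\zeta\theta\zeta)$ are the values of the invariant forms representing the power sums $P_1$ and $P_2$ of the Chern roots of $S_0^*$. Since $P_1^2$ and $P_2$ span $H^{2,2}(M_0)$, the class $\gamma$ is represented by an invariant form with value
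$$
\Gamma=x\,(\tr\theta\zeta)^2+y\,\tr(\theta\zeta\theta\zeta),\qquad x,y\in\CC .
$$

Invariant forms on the symmetric space $M$ are parallel. Hence the class in (\ref{nilp}) is represented by a parallel bundle-valued form. Such a form is harmonic, so by (\ref{nilp}) it vanishes at every point. Our bases identify the fibres of $A$ and $B$ with spaces of square matrices. Apply the trace functional to each factor $A$ and $B$. On $A\otimes B=\Omega_0\otimes\Omega_1$ this is the functional $\zeta_{rs}\otimes\zeta'_{tu}\mapsto\delta_{ru}\delta_{st}$. It takes the value of the form representing $\kappa$ to a non-zero multiple of
$$
\Phi=\frac12\sum_{r,s}\eta_{rs}\frac{\partial\Gamma}{\partial\zeta_{rs}}
=x\,\tr(\theta\zeta)\tr(\theta\eta)+y\,\tr(\theta\zeta\theta\eta).
$$
We conclude that $\Phi^j=0$ in the Grassmann algebra generated by the entries of $\zeta,\theta,\eta$.

Substitute $\theta=\diag(\theta_1,\theta_2)$, $\zeta=\diag(\zeta_1,0)$, $\eta=\diag(0,\eta_2)$ with blocks of size $m$. Then $\Phi$ becomes $x\tr(\theta_1\zeta_1)\tr(\theta_2\eta_2)$. The two traces are non-degenerate $2$-forms in disjoint sets of $2j$ variables, so the product of their $j$-th powers is non-zero. Hence $x=0$.

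Next substitute $\eta=\zeta$ in the original identity. We get $y^jP_2^j=0$ in $H^*(M_0,\CC)$. By the Murnaghan -- Nakayama rule, $\int_{M_0}P_2^{2j}$ is the sum of $(-1)^v$ over the standard domino tableaux of the $2m\times2m$ square, where $v$ is the number of vertical dominoes. Each horizontal grid line has an even number of cells above it, so it is crossed by an even number of dominoes. Thus $v$ is always even and the sum is positive. Hence $y=0$.

We have shown that $\gamma=0$. In the cohomology ring of $M$ this gives $\tr(\at_0^2)=-e\,h_0^2$. By symmetry, $\tr(\at_1^2)=-e\,h_1^2$. Therefore $\tr(\at(F)^2)=-e\,(h_0-h_1)^2$, which is the assertion about $\ch_2$.

Finally, let $\det F=\cF(r,s)$ and repeat the argument with $\kappa=\tr o(F)=(r+s)\,h_0\cup h_1$, omitting the extra factor $\Omega_0$. Now $\Phi=(r+s)\tr(\theta\eta)$, and $\Phi^j=0$ gives $r+s=0$.
\end{proof}

\subsect{6.2 A splitting theorem}

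Put $\deg\cF(i,j)=i+j$. Up to a positive factor, this is the degree with respect to the ample bundle $\cF(\dim M_0,\dim M_1)$. Semistability on $M$ means slope semistability for this degree. The zero bundle is regarded as semistable.

\begin{proposition}\label{join}
Let $F$ be a semistable bundle on $M$ with $c_1(F)\in\CC\,(h_0-h_1)$ and $\ch_2(F)\in\CC\,(h_0-h_1)^2$. Then $F$ is a direct sum of line bundles $\cF(j,-j)$.
\end{proposition}

\begin{proof}
Let $Z$ be the join of $M_0$ and $M_1$ in their Pl\"ucker embeddings. Its affine cone is the product of the two affine cones, so $Z$ is normal. The open subset $Z^\circ=Z\setminus(M_0\cup M_1)$ has complement of codimension greater than $2$. The projection $\pi:Z^\circ\to M$ is the principal $\CC^*$-bundle of $\cF(1,-1)$, and $\pi^*\cF(i,j)=\cF_Z(i+j)|_{Z^\circ}$. Since $M$ is simply connected and $c_1(\cF(1,-1))$ is primitive, $Z^\circ$ is simply connected. The bundle $\pi^*F$ has trivial determinant and zero $\ch_2$.

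Let $\widetilde F$ be the reflexive extension of the algebraic bundle $\pi^*F$ to $Z$. Its maximal destabilizing subsheaf is $\CC^*$-invariant. Over $Z^\circ$ it is therefore the pullback of a subsheaf $K\subset F$, and its determinant is $\cF_Z(\deg K)$. Since $\deg K\le0$, the sheaf $\widetilde F$ is semistable.

Cut $Z$ successively by general hypersurfaces of sufficiently large degree until a surface $T$ remains. At each step the variety stays normal, and the sheaf stays reflexive and, by Flenner's theorem, semistable \cite[Corollary 1.1.14, Theorem 7.1.1]{HL}. The space of global sections does not change, because sufficiently negative twists of a reflexive sheaf on a normal projective variety of dimension at least $2$ have zero $H^0$ and $H^1$. The surface $T$ is smooth and lies in $Z^\circ$. By the Lefschetz theorem for general hyperplane sections of smooth quasi-projective varieties \cite[Part II, 5.1]{GM}, we have $\pi_1(T)=\pi_1(Z^\circ)=1$.

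A semistable bundle with $c_1=0$ and $\ch_2=0$ on a smooth projective surface is an iterated extension of unitary flat bundles \cite[Theorems 1 and 2]{Si}. Since $T$ is simply connected, and so $H^1(T,\cF_T)=0$, the bundle $\widetilde F|_T$ is trivial. Extend a frame of it to sections of $\widetilde F$. Their determinant is a non-zero regular function on $Z^\circ$, hence a constant. Thus $\pi^*F$ is trivial, and every basis of $H^0(Z^\circ,\pi^*F)$ is a frame. A basis of eigenvectors of $\CC^*$ descends to the required decomposition of $F$.
\end{proof}

\begin{theorem}\label{small}
Let $\cE$ be a locally free sheaf of rank $p|q$ on $\Gr(a;b)$, where $2pq<\lfloor N/2\rfloor^2$. The following conditions are equivalent:
\begin{enumerate}
\item $\cE$ is completely decomposable;
\item $E^+$ and $E^-$ are semistable;
\item $\cE$ is a direct sum of sheaves $\cL^j$ and $\Pi\cL^j$.
\end{enumerate}
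\end{theorem}

\begin{proof}
By Proposition \ref{relation}, the reduction of a sheaf of rank $1|0$ or $0|1$ has degree zero. So the first condition implies the second. The second implies the third by Propositions \ref{chern} and \ref{join} and Lemma \ref{rigid}. The third clearly implies the first.
\end{proof}

For sheaves of rank $p|0$ the theorem holds for every $p$ as soon as $N\ge2$. In general a bound on $pq$ of order $N^2$ is needed. Indeed, the tautological sheaf on $\Gr(N|N;N|N)$ has $pq=N^2$, and the two parts $S_0$, $S_1$ of its reduction are stable \cite{U} of rank $N$. So it satisfies the second condition and not the first.

\end{document}
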